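\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Normalized solutions of every mass]
{Normalized Solutions of Every Mass for Supercritical Schr\"odinger Equations:
Concentration without a Semiclassical Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35Q55, 35B40}
\keywords{Normalized solutions; mass-supercritical equations; concentration}

\begin{abstract}
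We treat the nonlinear Schr\"odinger equation in $\R^N$, $N\ge2$, with
prescribed mass and a bounded Lipschitz potential, in the whole
mass-supercritical, Sobolev-subcritical range. For every mass, each well and
each barrier of the potential carries infinitely many normalized solutions,
which concentrate there as their energy diverges. In particular, every such
potential with a limit at infinity admits infinitely many solutions of every
mass. No smallness, sign, symmetry, or decay rate is assumed, and there is no
semiclassical parameter. At a barrier the solutions can be chosen positive.
The main step is the construction of a quantitatively rigid wheel of $k$
signed spikes with diameter $k^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq1.1}
 -\Delta u+V(x)u=\lambda u+|u|^{p-2}u\quad\text{in }\R^N,
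 \qquad \int_{\R^N}|u|^2\,dx=a.
\end{equation}
The mass $a>0$ is given. The unknowns are a real function $u\in H^1(\R^N)$
and a multiplier $\lambda\in\R$. Throughout,
\[
 N\ge2,\qquad 2+\frac4N<p<2^*,
\]
where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$, and
\begin{equation}\tag{V}\label{V}
 V:\R^N\to\R\ \text{ is bounded and Lipschitz.}
\end{equation}
Solutions are the critical points of
\[
 J(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)\,dx
 -\frac1p\int_{\R^N}|u|^p\,dx
\]
on an $L^2$-sphere, where $J$ has no lower bound. The dilation
$u\mapsto L^{2/(p-2)}u(L\,\cdot)$ multiplies the mass by $L^{-2s_c}$, with
\[
 s_c:=\frac N2-\frac2{p-2}.
\]
Our range of $p$ is exactly $0<s_c<1$.

For constant $V$, the variational theory goes back to Jeanjean \cite{J}, and
Bartsch and de Valeriola \cite{BV} found infinitely many radial solutions.
A potential causes two difficulties. The Pohozaev identity no longer bounds
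Palais--Smale sequences directly, and part of the mass may escape to infinity.
Bartsch, Molle, Rizzi, and Verzini \cite{BMRV} treated nonnegative potentials
vanishing at infinity under explicit smallness conditions. Nonpositive
potentials were studied, again under smallness conditions, in \cite{DZ,MRV}.
Bartsch, Qi, and Zou \cite{BQZ} used large bounded domains, with restrictions
on the potential and the mass. For small mass, a single spike can be placed
at a nondegenerate critical point of $V$ \cite{PPVV}. For periodic potentials
with such a point, Ackermann and Weth \cite{AW} reach a prescribed mass by
gluing spikes in different periods. Infinitely many solutions of every mass
are known in some settings with more compactness, such as graphs with
localized nonlinearities \cite{CGJT}.

A widely used way to obtain smallness is to replace $V(x)$ by
$V(\varepsilon x)$. Our starting point is the paper of Aikyn, Chen, Ruzhansky,
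and Yang \cite{ACRY} on a mass-supercritical fractional Choquard equation with
a potential well. For every mass and all small $\varepsilon$ they find a pair
of solutions, which concentrate at the bottom of the well as
$\varepsilon\to0$. These results leave a basic question: does a \emph{fixed}
potential admit solutions of \emph{every} mass? To our knowledge this was open
for the model equation \eqref{eq1.1}, even for $V\in C_c^\infty(\R^3)$ and
$p=4$. We answer it for \eqref{eq1.1}.

\begin{theorem}\label{Thm1.1}
Assume \eqref{V} and one of the following conditions, in which $\Omega$
denotes a bounded open set.
\begin{enumerate}
\item[(i)] $\min_{\overline\Omega}V<\min_{\partial\Omega}V$, and $M$ is the
set of minimum points of $V$ in $\Omega$.
\item[(ii)] $\max_{\overline\Omega}V>\max_{\partial\Omega}V$, and $M$ is the
set of maximum points of $V$ in $\Omega$.
\item[(iii)] $V\in C^1$, and $M$ consists of an isolated critical point with
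nontrivial critical groups over some field, for instance a nondegenerate
saddle.
\item[(iv)] $V$ is periodic with respect to a lattice of rank $N$, and
$M=\R^N$.
\end{enumerate}
Then, for every $a>0$, problem \eqref{eq1.1} has a sequence of sign-changing
solutions $(u_n,\lambda_n)$ with $\lambda_n\to-\infty$ and $J(u_n)\to\infty$.
Moreover, there are $y_n\in\R^N$ such that
\[
 \int_{\R^N}|x-y_n|\,u_n^2\,dx\longrightarrow0,
 \qquad \dist(y_n,M)\longrightarrow0.
\]
\end{theorem}

A nonconstant potential with a limit at infinity satisfies (i) or (ii) on a
large ball, and a constant one satisfies (iv). This gives the following.

\begin{corollary}\label{Cor1.2}
Assume \eqref{V}. If $V$ has a limit at infinity, or if
$\inf V<\liminf_{|x|\to\infty}V(x)$, then \eqref{eq1.1} has infinitely many
solutions for every $a>0$.
\end{corollary}

The hypotheses are invariant under dilation, so they cover $V(\varepsilon x)$
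for every $\varepsilon>0$. The next theorem removes, for potentials satisfying
\eqref{V}, the smallness conditions under which \cite{BMRV} found one positive
solution.

\begin{theorem}\label{Thm1.3}
Assume \eqref{V} and \textnormal{(ii)}. For every $a>0$, problem
\eqref{eq1.1} has a sequence of positive solutions $(u_n,\lambda_n)$ with
$\lambda_n\to-\infty$ and $\int\dist(x,M)\,u_n^2\,dx\to0$.
\end{theorem}

Some condition on the shape of $V$ is necessary. Every solution satisfies
$\int u^2\,\nabla V\,dx=0$, so there is none for $V=\arctan x_1$. Our proofs
use the exponential decay of the interaction between spikes, and they do not
cover the fractional Hartree equation of \cite{ACRY} itself.

The idea is to let high energy play the role of the semiclassical parameter.
A family of $k$ spikes of width $1/L$ has mass $a$ when $k\asymp L^{2s_c}$.
We need an equilibrium of these spikes that fits into a small ball and
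withstands the forces exerted by $V$. Finite-energy solutions built from
chains of attracting and repelling spikes were found by Musso, Pacard, and Wei
\cite{MPW}; see also \cite{AMPW,Mal}. They use a fixed number of chains. Their
diameter is therefore at least of order $k/L$, which is small only if
$s_c<1/2$. We use a wheel whose number of spokes tends to infinity. Its
diameter is $k^{1/2+o(1)}/L$, which is small for all $s_c<1$. The key estimate,
Lemma~\ref{Lem3.3}, shows that its rigidity, measured in suitable norms,
deteriorates only logarithmically.

Reductions that are uniform in the number of spikes go back to Lin, Ni, and
Wei \cite{LNW}, and Fourier analysis of a ring of spikes appears in
\cite{DWY}. Theorem~\ref{Thm1.3} combines the clusters of Kang and Wei
\cite{KW} with the comparison of $k$ and $k-1$ spikes used in
\cite{AoW,CPS}.

The reduction is set up in Section~\ref{Sec2}. The wheel is constructed in
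Section~\ref{Sec3} and perturbed in Section~\ref{Sec4}. Both theorems are
proved in Section~\ref{Sec5}.

\section{Preliminaries}\label{Sec2}

Put $f(t)=|t|^{p-2}t$ and $\theta=\min\{1,p-2\}$. Let $K$ be the decaying
fundamental solution of $-\Delta+1$, and let $w\in H^1(\R^N)$ be the positive
radial solution of $-\Delta w+w=f(w)$. The kernel of $-\Delta+1-f'(w)$ in
$H^1$ is spanned by the partial derivatives of $w$ \cite{Kwong,Wein}.
Variation of constants in the radial equation gives $c_w>0$ such that
\begin{equation}\label{asym}
 w=O(e^{-|z|}),\qquad w-c_wK=O(e^{-(1+\theta/2)|z|})
 \qquad(|z|\to\infty),
\end{equation}
together with two derivatives. Fix a radial $\chi_0\in C_c^\infty(B_1)$ with
$\chi_0\ge0$, $\chi_0\not\equiv0$, and put $Z=\chi_0\nabla w$. For a
configuration $\xi=(\xi_1,\dots,\xi_k)$ and a weight $\omega>0$, write
\[
 w_j=w(\cdot-\xi_j),\quad Z_j=Z(\cdot-\xi_j),\quad
 d(z)=\min_j|z-\xi_j|,\quad \|g\|_\omega=\|g/\omega\|_\infty.
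\]
Constants never depend on $k$. We often use that
$\sum_je^{-\eta|z-\xi_j|}\le C_\eta$ when the points are $1$-separated.

\begin{lemma}\label{Lem2.1}
For each $\nu\in(0,1)$ there are $\ell_0,C$ with the following property.
Suppose that the $\xi_j$ are $\ell_0$-separated, that
$\|q-\sum_jf'(w_j)\|_\infty\le1/\ell_0$, that $\omega$ is bounded, and that
$\log\omega$ is $\nu$-Lipschitz. If $\|g\|_\omega<\infty$ and $b_j\in\R^N$,
then
\[
 (-\Delta+1-q)\phi=g+\sum_jc_j\cdot Z_j,\qquad \int\phi Z_j=b_j
\]
has a unique solution $(\phi,c)$ with $\phi$ bounded, and
\[
 \|\phi\|_\omega+\|\nabla\phi\|_\omega+\max_j\frac{|c_j|}{\omega(\xi_j)}
 \le C\Bigl(\|g\|_\omega+\max_j\frac{|b_j|}{\omega(\xi_j)}\Bigr).
\]
\end{lemma}

\begin{proof}
We have $(K+|\nabla K|)*\omega\le C\omega$ and
$\phi=K*(q\phi+g+\sum c_j\cdot Z_j)$. Testing with $\nabla w_j$, cut off
outside $B_{\ell_0/2}(\xi_j)$, gives
\[
 |c_j|/\omega(\xi_j)\le C\|g\|_\omega+o(1)\|\phi\|_\omega
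 \qquad(\ell_0\to\infty).
\]
So it suffices to bound $\|\phi\|_\omega$, which we first assume finite. If
the bound fails, there is a sequence with $\ell_0\to\infty$,
$\|\phi\|_\omega=1$, and data tending to zero. Then
\[
 \frac{|\phi(z)|}{\omega(z)}
 \le\int K(z-z')e^{\nu|z-z'|}|q(z')|\,dz'+o(1).
\]
Hence a point where $|\phi|\ge\omega/2$ lies at bounded distance from some
$\xi_j$. A subsequence of $\phi(\cdot+\xi_j)/\omega(\xi_j)$ converges locally
uniformly to $\phi_\infty\ne0$, with
\[
 |\phi_\infty|\le e^{\nu|z|},\qquad
 \phi_\infty=K*(f'(w)\phi_\infty),\qquad \int\phi_\infty Z=0.
\]
Since $f'(w)\le Ce^{-\theta|z|}$, finitely many iterations show that
$\phi_\infty$ decays exponentially. This contradicts the nondegeneracy of $w$.

In the weighted space, $\phi\mapsto K*(q\phi)$ is the sum of a compact
operator and an operator of small norm. The system is therefore Fredholm of
index zero, and existence follows. The case $\omega=1$ gives uniqueness.
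\end{proof}

Fix signs $\sigma_j\in\{\pm1\}$ and $\eta\in(0,1/20]$. From now on
$\omega=e^{-(1-3\eta)d}$.

\begin{lemma}\label{Lem2.2}
There are $\ell_1,C$, depending on $N,p,\eta$, such that the following holds.
Let $\ell\ge\ell_1$, let $\xi$ be $\ell$-separated, and let
$\|W\|_\infty\le e^{-\ell}$. Then
\begin{equation}\label{proj}
 -\Delta u+(1+W)u-f(u)=\sum_jc_j\cdot Z_j,\qquad \int uZ_j=0
\end{equation}
has a unique solution $u=\sum_j\sigma_jw_j+\phi$ with
$\|\phi\|_\infty\le1/C$, and
\begin{equation}\label{phi}
 \|\phi\|_\omega+\|\nabla\phi\|_\omega+\max_j|c_j|\le Ce^{-\theta\ell/4}.
\end{equation}
Let $W$ depend on finitely many parameters $t$, with $\partial_tW$ jointly
continuous and $|\partial_tW|\le\Lambda(1+d)$. Then $(u,c)$ is $C^1$ in
$(\xi,t)$ and
\begin{equation}\label{dt}
 |\partial_tu|+|\nabla\partial_tu|\le C\Lambda\,\omega e^{\eta d}.
\end{equation}
If $z_0\in\R^N$ and $|v_j|\le e^{\eta|\xi_j-z_0|}$ for all $j$, then
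$\dot\phi=d_\xi\phi[v]$ satisfies
\begin{equation}\label{dxi}
 |\dot\phi|+|\nabla\dot\phi|
 \le Ce^{-\theta^2\ell/4}\,\omega e^{\eta|z-z_0|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i$ be a point nearest to $z$. All other points are at distance at
least $d_2=\max\{d,\ell-d\}$ from $z$, and
\begin{equation}\label{gain}
 e^{-\theta d/2}e^{-(1-2\eta)d_2}\le e^{-\theta\ell/4}\omega.
\end{equation}
Thus $U=\sum\sigma_jw_j$ satisfies
\[
 \Bigl|f(U)-\sum_j\sigma_jf(w_j)\Bigr|
 \le C\Bigl(\sum_jw_j\Bigr)^\theta\sum_{j\ne i}w_j
 \le Ce^{-\theta\ell/4}\omega.
\]
Also $\|WU\|_\omega+|\int UZ_j|\le Ce^{-\ell/2}$. The map
$\phi\mapsto f(U+\phi)-f(U)-f'(U)\phi$ has Lipschitz constant $O(\rho^\theta)$
on $\{\|\phi\|_\omega\le\rho\}$. Lemma~\ref{Lem2.1} with $q=f'(U)-W$ and the
contraction principle give existence and \eqref{phi}.

The difference of two solutions solves a linear problem covered by
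Lemma~\ref{Lem2.1}. This gives uniqueness. Applied to difference quotients
with the weight $\omega e^{\eta d}$, which absorbs the linear growth of
$\partial_tW$, it also gives the $C^1$ dependence and \eqref{dt}. Finally,
\[
 (-\Delta+1+W-f'(u))\dot\phi
 =\sum_j\sigma_j\bigl(f'(w_j)-f'(u)+W\bigr)v_j\cdot\nabla w_j
 -\sum_jc_j\cdot(v_j\cdot\nabla)Z_j+\sum_j\dot c_j\cdot Z_j.
\]
For $j=i$ we have $|f'(w_i)-f'(u)|\le Ce^{-\theta^2\ell/4}$. For $j\ne i$ we
use $|f'(w_j)|+|f'(u)|\le Ce^{-\theta d/2}$ and \eqref{gain}. Differentiating
the constraint gives
$|\int\dot\phi Z_j|\le Ce^{-\theta\ell/4}e^{\eta|\xi_j-z_0|}$. Now
Lemma~\ref{Lem2.1} with the weight $\omega e^{\eta|z-z_0|}$ yields
\eqref{dxi}.
\end{proof}

With $u$ as in Lemma~\ref{Lem2.2}, define
\[
 F(\xi,W):=S_W(u),\qquad
 S_W(u):=\int\Bigl(\frac12|\nabla u|^2+\frac12(1+W)u^2-\frac1p|u|^p\Bigr).
\]
By uniqueness, $F(g\xi,W)=F(\xi,W\circ g)$ for every isometry $g$. Integration
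over the Voronoi cells and \eqref{phi} give
\begin{equation}\label{ext}
 F(\xi,W)=k\bigl(S_0(w)+o(1)\bigr),\qquad
 \|u\|_2^2=k\bigl(\|w\|_2^2+o(1)\bigr)
\end{equation}
as $\ell\to\infty$, uniformly in $k$, $\xi$, and $W$.

We next write the gradient of $F$ as a sum of forces between pairs. Take a
smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on
$[0,\infty)$. Put
\[
 \chi_i(z)=\prod_{l\ne i}\chi(|z-\xi_l|-|z-\xi_i|),\qquad
 \zeta_i=\chi_i\Big/\sum_l\chi_l.
\]
The denominator is at least one, $\zeta_i=\delta_{ij}$ on $B_1(\xi_j)$, and
$|z-\xi_i|\le d+1$ on the support of $\zeta_i$. Locally, $\zeta_i(z)$ depends
only on the points with $|z-\xi_l|\le d+2$. Its first two derivatives in
$(z,\xi)$ are therefore bounded by a fixed power of $2+d$.

\begin{lemma}\label{Lem2.3}
We have $\partial_tF=\frac12\int u^2\partial_tW$. Suppose that $W\in C^1$ has
bounded gradient, and set
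\[
 \mathsf T=\nabla u\otimes\nabla u
 -\Bigl(\frac12|\nabla u|^2+\frac12(1+W)u^2-\frac1p|u|^p\Bigr)I.
\]
Then
\begin{equation}\label{flux}
\begin{gathered}
 d_\xi F[v]=\sum_{i<j}\mathbf f_{ij}\cdot(v_i-v_j)+\sum_i\mathbf g_i\cdot v_i,\\
 \mathbf f_{ij}=-\int\mathsf T\,(\zeta_j\nabla\zeta_i-\zeta_i\nabla\zeta_j),
 \qquad \mathbf g_i=\frac12\int\zeta_iu^2\nabla W.
\end{gathered}
\end{equation}
If $d_\xi F=0$, then $S_W'(u)=0$ and
\begin{equation}\label{poh}
 (2-2s_c)S_W(u)-\frac12\int(2W+z\cdot\nabla W)u^2=\|u\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\int uZ_j=0$ and using \eqref{proj}, we obtain the formula
for $\partial_tF$ and
\[
 \nabla_{\xi_i}F=-\int(c_i\cdot Z_i)\nabla u
 =\int\zeta_i\Bigl(\operatorname{div}\mathsf T+\frac12u^2\nabla W\Bigr)
 =\sum_j\mathbf f_{ij}+\mathbf g_i.
\]
Since $\mathbf f_{ij}=-\mathbf f_{ji}$, this is \eqref{flux}. The matrix
$\int Z_i\otimes\nabla u$ is close to a nonzero multiple of the identity, so
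$d_\xi F=0$ forces $c=0$. Identity \eqref{poh} is
$S_W'(u)[\frac2{p-2}u+z\cdot\nabla u]=0$.
\end{proof}

In particular, $(2-2s_c)S_0(w)=\|w\|_2^2$.

\section{The autonomous problem}\label{Sec3}

This section studies the nearest-neighbor approximation of $F(\cdot,0)$. The
force between two spikes at a large distance $r$ has size
$\tau(r):=-c_w^2K'(r)$, where
\[
 \tau(r)\asymp r^{-(N-1)/2}e^{-r},\qquad -r\tau'(r)/\tau(r)=r+O(1).
\]
Fix $\delta\in(0,1/10)$ with
\begin{equation}\label{delta}
 1+2\delta<1/s_c.
\end{equation}
Constants may depend on $\delta$, but not on the large integer $m$ introduced
next.

\subsection{The wheel}

Put $h=2\sin(\pi/m)$ and $n=\lceil\log m\rceil$. For
$\ell\in[\delta\log m,2\delta\log m]$, define $\ell'$ by
\begin{equation}\label{bal}
 \tau(\ell')=h\tau(\ell).
\end{equation}
Then $\ell'=\ell+\log m+O(1)$. By the intermediate value theorem we can fix
$\ell$ so that $n'=n\ell/(h\ell')$ is an integer. Set
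\[
 R=n\ell/h=n'\ell',\qquad T=\tau(\ell).
\]

Let $e_j=(\cos\frac{2\pi j}m,\sin\frac{2\pi j}m,0,\dots,0)$ for
$j\in\mathbb Z_m$. The \emph{nodes} are the points $Re_j$ and $2Re_j$. They
are joined by $3m$ segments, called \emph{strings}, which we divide into equal
\emph{bonds}:
\begin{itemize}
\item the inner side $[Re_j,Re_{j+1}]$ has $n$ bonds of length $\ell$;
\item the outer side $[2Re_j,2Re_{j+1}]$ has $2n$ bonds of length $\ell$;
\item the spoke $[Re_j,2Re_j]$ has $n'$ bonds of length $\ell'$.
\end{itemize}
Let $\xi^0$ be the configuration of all endpoints of bonds. The signs are $+1$
on the inner ring and on the spokes, and they alternate along the outer ring.
We have
\[
 k=m^{2+o(1)},\qquad R=m^{1+o(1)},\qquad T\ge m^{-2\delta-o(1)}.
\]

Orient the bonds consistently along each string. For a bond $e$ from $j$ to
$i$, let $\ell_e$ and $\hat b_e$ be its length and direction in $\xi^0$. Put
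$\tau_e=\tau(\ell_e)$ and $\Delta_ev=v_i-v_j$. The nearest-neighbor energy is
\[
 F_0(\xi)=-c_w^2\sum_{e=ij}\sigma_i\sigma_jK(\xi_i-\xi_j).
\]
The forces cancel inside each string. At a node, the two sides exert a radial
force of size $hT$, which the spoke cancels by \eqref{bal}. Thus
$dF_0(\xi^0)=0$. The Hessian at $\xi^0$ is
\[
 \cH(v,v')=\sum_eH_e\Delta_ev\cdot\Delta_ev',\qquad
 H_e=\sigma_i\sigma_j\frac{\tau_e}{\ell_e}
 \bigl(I-(1+\gamma_e)\hat b_e\otimes\hat b_e\bigr),
\]
where $\gamma_e=\ell_e+O(1)$. We write $\gamma_e=\gamma$ on the rings and
$\gamma_e=\gamma'$ on the spokes. Then
\[
 \gamma\to\infty,\qquad 2\gamma\le\gamma'\le C\ell,\qquad
 |H_e|\le C\tau_e,\qquad |H_e^{-1}|\le C\ell/\tau_e.
\]

Let $\mathcal R$ be the space of displacements $(A\xi_i^0+b)_i$ with $A$
skew-symmetric. We always take the block of $A$ on $(\R^2)^\perp$ to be zero.
By invariance of $F_0$, we have $\cH(\varrho,\cdot)=0$ for
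$\varrho\in\mathcal R$. Let $\Pi v\in\mathcal R$ be the least-squares fit to
$v$ on the inner nodes, and define
\[
 \cT=\ker\Pi,\qquad [v]_\infty=\max_e|\Delta_ev|,\qquad
 [v]_1=\sum_e\tau_e|\Delta_ev|.
\]

\begin{lemma}\label{Lem3.1}
We have $[\Pi v]_\infty\le C[v]_\infty$ and $[\Pi v]_1\le C[v]_1$. If
$v\in\cT$, then
\begin{equation}\label{poinc}
 \max_i|v_i|\le Cmn[v]_\infty,\qquad \sum_i|v_i|\le m^{2+3\delta}[v]_1.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $A$ of $\Pi v$ satisfies $R|A|\le C\sum|\Delta_ev|$, with the sum
taken over the inner ring. Since $R\asymp mn\ell$ and
$\sum_e\tau_e\ell_e\le CTR$, the first two bounds follow.

A displacement $v\in\cT$ has mean zero on the inner nodes, and the graph has
diameter $O(mn)$. This gives the bound for $\max|v_i|$. On the inner ring,
$|v_i|\le[v]_1/T$. If $s_j$ is the sum of $|\Delta_ev|$ along the $j$th spoke,
then $\sum_js_j\le[v]_1/(hT)$. Using the spoke with the least $s_j$, we get
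$|v_i|\le C[v]_1/T$ on the outer ring. On the $j$th spoke,
$|v_i|\le[v]_1/T+s_j$. Hence $\sum|v_i|\le Ck[v]_1/T$.
\end{proof}

\subsection{Rigidity}

Let $A_j$ and $B_j$ be the values of $v$ at the inner and outer nodes. If $v$
is affine along each string, then $\cH(v,v)=(hT/R)\cQ(v,v)$, where
\[
 \cQ(v,v)=\sum_j\Bigl(\frac{q_\gamma(A_{j+1}-A_j)}{h^2}
 -\frac{q_\gamma(B_{j+1}-B_j)}{2h^2}+q_{\gamma'}(B_j-A_j)\Bigr).
\]
Here $q_\gamma(D)=|D_\perp|^2-\gamma|D_\parallel|^2$, with components relative
to the string in question. Put
\[
 \cN(v)^2=\sum_j\Bigl(\frac{|A_{j+1}-A_j|^2+|B_{j+1}-B_j|^2}{h^2}
 +|B_j-A_j|^2\Bigr).
\]

\begin{lemma}\label{Lem3.2}
If $|\cQ(v,v')|\le\Lambda\cN(v')$ for all $v'$, then
$\cN(v-\varrho)\le C\Lambda$ for some $\varrho\in\mathcal R$.
\end{lemma}

\begin{proof}
Both forms split into planar and normal components, and into Fourier modes
$l\in\mathbb Z_m$. By conjugation it suffices to take $0\le l\le m/2$. We show
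that, modulo $\mathcal R$, the eigenvalues of each block relative to $\cN^2$
are uniformly bounded away from zero. By the min--max principle, it is enough
to find uniformly positive and uniformly negative subspaces of complementary
dimensions. Let $\alpha=\pi/m$.

For a normal component with amplitudes $A,B$, the block is
\[
 \mu\bigl(A^2-\tfrac12B^2\bigr)+(B-A)^2,\qquad
 \mu=\sin^2(l\alpha)/\sin^2\alpha.
\]
For $l=0$ it is $(B-A)^2$, and for $l=1$ it is $\frac12(B-2A)^2$. The kernels
are translations and tilts. For $l\ge2$ we have $\mu\ge3$. The block is then at
least $\mu A^2$ on $\{B=0\}$ and at most $-\mu B^2/6$ on $\{A=0\}$.

For planar displacements, let the radial and tangential components of $A_j$ be
$(r_1,it_1)e^{2ilj\alpha}$, and those of $B_j$ be $(r_2,it_2)e^{2ilj\alpha}$.
Set
\[
 \mathsf c=\cos l\alpha,\quad \mathsf s=\sin l\alpha\,\cot\alpha,\quad
 P_\nu=\mathsf sr_\nu-\mathsf ct_\nu,\quad
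 E_\nu=\mathsf cr_\nu-\mathsf st_\nu\qquad(\nu=1,2).
\]
The transverse and longitudinal components of $(A_{j+1}-A_j)/h$ have moduli
$|P_1|$ and $|E_1|$, and similarly on the outer ring. The block has real
coefficients and equals
\begin{equation}\label{block}
 P_1^2-\gamma E_1^2-\tfrac12P_2^2+\tfrac\gamma2E_2^2
 +(t_2-t_1)^2-\gamma'(r_2-r_1)^2.
\end{equation}

For $l=0$, this is
\[
 \tfrac12(t_2-2t_1)^2
 -\bigl(\gamma r_1^2-\tfrac\gamma2r_2^2+\gamma'(r_2-r_1)^2\bigr).
\]
The bracket is uniformly positive definite because $\gamma'\ge2\gamma$. The
kernel is the rotation.

For $l=1$, we have $\mathsf s=\mathsf c$ and $E_\nu=P_\nu$. With
$\rho=r_2-r_1$, the block is
\[
 (1-\gamma)\bigl(P_1^2-\tfrac12P_2^2\bigr)-\gamma'\rho^2
 +\bigl(\rho-(P_2-P_1)/\mathsf c\bigr)^2.
\]
It is uniformly nondegenerate in $(P_1,P_2,\rho)$ because
$\gamma,\gamma'\to\infty$. The kernel consists of translations.

For $l\ge2$, we have $\mathsf s\ge2\cos^2\alpha$ and $0\le\mathsf c\le1$. Thus
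$\cN^2$ is uniformly equivalent to $P_1^2+E_1^2+P_2^2+E_2^2$. On the plane
$\{E_1=0,\ r_1=r_2\}$ we have $P_2=P_1+(\mathsf c/\mathsf s)E_2$, so
\eqref{block} is at least $\frac14P_1^2+E_2^2$. On the plane
$\{P_1=E_2=0\}$,
\[
 |t_2-t_1|=\frac{|\mathsf cP_2+\mathsf sE_1|}{\mathsf s^2-\mathsf c^2}
 \le(1+o(1))\frac{|P_2|+2|E_1|}3,
\]
so \eqref{block} is at most $-\frac14P_2^2-E_1^2$.
\end{proof}

\begin{lemma}\label{Lem3.3}
If $v\in\cT$ and $|\cH(v,v')|\le[v']_1$ for all $v'\in\cT$, then
$[v]_\infty\le C\ell^3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem3.1}, $|\cH(v,v')|\le C[v']_1$ for all $v'$. The Hahn--Banach
theorem and the bound on $H_e^{-1}$ give vectors $\beta_e$ such that
\begin{equation}\label{HB}
 \cH(v,v')=\sum_eH_e\beta_e\cdot\Delta_ev'\quad\text{for all }v',
 \qquad|\beta_e|\le C\ell.
\end{equation}
The matrix $H_e$ is constant along each string. Taking $v'$ affine along the
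strings, we therefore get $|\cQ(v,v')|\le C\ell R\sqrt m\,\cN(v')$.

Subtract from $v$ the rigid motion given by Lemma~\ref{Lem3.2}. This preserves
\eqref{HB}, and by Lemma~\ref{Lem3.1} it suffices to estimate the new $v$. Now
$\cN(v)\le C\ell R\sqrt m$, whence
\[
 \sum_j\bigl(|A_{j+1}-A_j|+|B_{j+1}-B_j|\bigr)+\min_j|B_j-A_j|\le C\ell R.
\]
In particular, $|B_j-A_j|\le C\ell R$ for every $j$.

By \eqref{HB}, the forces $\mathbf t_e=H_e(\Delta_ev-\beta_e)$ balance at
every vertex. Hence $\Delta_ev-\beta_e$ is constant along each string, and so
equals its average there. On each spoke this gives $|\Delta_ev|\le C\ell^2$
and $|\mathbf t_e|\le ChT\ell^2$. Each ring has a side across which $v$ changes
by at most $C\ell R/m$. On that side $|\mathbf t_e|\le CT\ell^2$. The forces on
consecutive sides differ by the force on one spoke, and $mh\le2\pi$. Thus
$|\mathbf t_e|\le CT\ell^2$ on both rings, which gives
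$|\Delta_ev|\le C\ell^3$.
\end{proof}

\section{The nonautonomous problem}\label{Sec4}

The group $D_m\times O(N-2)$, where $D_m$ is dihedral, preserves the signed
wheel. We call a displacement \emph{symmetric} if it is equivariant under this
group. A configuration is \emph{admissible} if $\xi=\xi^0+v^s+v$, where
\[
 v^s,v\in\cT,\qquad v^s\text{ is symmetric},\qquad
 [v^s]_\infty\le\ell^{-4},\qquad [v]_\infty\le m^{-1-\delta}.
\]
These configurations form a convex set. A potential $W\in C^1(\R^N)$ is
\emph{admissible} if
\[
 \|W\|_\infty\le m^{-2-4\delta},\qquad \|\nabla W\|_\infty\le m^{-3-6\delta}.
\]

\subsection{Estimates of the forces}

We first describe an admissible configuration. By symmetry, the spokes of
$\xi^0+v^s$ lie on the original lines. Each side differs from a translate of
the original side by at most $2n\ell^{-4}=o(1)$. The nodes therefore move
radially by $o(1/h)=o(R)$, and each ring stays within $o(1)$ of a circle.
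Distinct spokes are at distance at least $n\ell-1\asymp\log^2m$. By
\eqref{poinc}, the displacement $v$ moves every point by $o(1)$.

Consequently, in any ball of radius $O(\log m)$, the configuration is, up to a
rigid motion and errors $o(1)$, part of an equally spaced line or of a
right-angled T-junction. The spacing is $\ell$ on the bar of the T and $\ell'$
on its stem. Two points at distance $O(\log m)$ are thus joined by a path of
$O(1)$ bonds. As the graph has diameter less than $m^2$, every displacement
$v$ satisfies
\begin{equation}\label{graph}
 |v_l-v_i|\le C_\eta e^{\eta|\xi_l-\xi_i|}[v]_\infty.
\end{equation}
Since $\ell'\asymp\ell$, Pythagoras' theorem also gives
$\kappa\in(0,\theta^2/4)$, independent of $\eta$, with the following two
properties.
\begin{enumerate}
\item[(G1)] If $|\xi_i-\xi_j|\le20\log m$ and $ij$ is not a bond, then
$|\xi_i-\xi_j|\ge\ell_e+2\kappa\ell$ for each bond $e$ on the shortest path
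from $i$ to $j$.
\item[(G2)] If $e=ij$ is a bond, all other points are at distance at least
$\ell_e/2+3\kappa\ell$ from the lens
\[
 D_e=\{z:\ \max(|z-\xi_i|,|z-\xi_j|)\le\ell_e/2+\kappa\ell\}.
\]
\end{enumerate}
For (G2), note that the other points are at distance at least
$\ell_e/2+c\ell$ from the midpoint of the bond, while $D_e$ lies within
$C\sqrt\kappa\,\ell$ of it. We now fix $\eta$ so small that
$5\eta\ell'\le\kappa\ell/4$ for all large $m$.

\begin{lemma}\label{Lem4.1}
For large $m$, admissible $\xi$ and $W$, and $v,v'\in\cT$,
\begin{align}
 |d_\xi F(\xi^0,0)[v']|&\le\ell^{-8}[v']_1,\label{E1}\\
 |d_\xi^2F(\xi,W)[v,v']-\cH(v,v')|&\le C\ell^{-4}[v]_\infty[v']_1,\label{E2}\\
 |d_\xi F(\xi,W)[v']-d_\xi F(\xi,0)[v']|&\le Cm^{-1-3\delta}[v']_1.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{flux}, assuming $[v]_\infty=1$. Fix $i,j$. A
dot denotes the derivative in the direction $(v_l-v_i)_l$. By \eqref{graph},
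estimate \eqref{dxi} applies with $z_0=\xi_i$. Since $\mathbf f_{ij}$ is
unchanged when $\xi$ and $W$ are translated together,
\begin{equation}\label{cov}
 d_\xi\mathbf f_{ij}[v]=\dot{\mathbf f}_{ij}
 +d_W\mathbf f_{ij}[v_i\cdot\nabla W],
 \qquad\|v_i\cdot\nabla W\|_\infty\le m^{-2}.
\end{equation}

On the support of the integrand of $\mathbf f_{ij}$, both $|z-\xi_i|$ and
$|z-\xi_j|$ are at most $d+1$. In particular, $2d\ge|\xi_i-\xi_j|-2$. By
Lemma~\ref{Lem2.2}, the integrand and its dot derivative are
$O(e^{-(2-9\eta)d})$. Their integrals over $\{2d\ge r\}$ are therefore
$O(e^{-(1-5\eta)r})$. Using \eqref{dt} in the same way, we get
\begin{equation}\label{crude}
 |\mathbf f_{ij}|+|\dot{\mathbf f}_{ij}|\le Ce^{-(1-5\eta)|\xi_i-\xi_j|},
 \qquad
 |d_W\mathbf f_{ij}[W']|\le C\|W'\|_\infty e^{-(1-5\eta)|\xi_i-\xi_j|}.
\end{equation}

Suppose that $e=ij$ is a bond. Let $\zeta$ be the function $\zeta_i$ of the
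two-point configuration $\{\xi_i,\xi_j\}$. Put $K_i=K(\cdot-\xi_i)$ and
\[
 u_0=c_w(\sigma_iK_i+\sigma_jK_j),\qquad
 \mathsf T_0=\nabla u_0\otimes\nabla u_0-\tfrac12(|\nabla u_0|^2+u_0^2)I.
\]
The terms of $\mathsf T_0$ involving only one kernel carry no flux, by radial
symmetry. The cross term has divergence
$-\sigma_i\sigma_jc_w^2(\delta_{\xi_i}\nabla K_j+\delta_{\xi_j}\nabla K_i)$.
Hence, identically in $\xi_i$ and $\xi_j$,
\[
 \mathbf f^0_{ij}:=-\int\mathsf T_0\nabla\zeta
 =-\sigma_i\sigma_jc_w^2\nabla K(\xi_i-\xi_j).
\]
We compare the two integrands. Outside $D_e$, their supports satisfy
$2d\ge\ell_e+2\kappa\ell-2$, so the tail bound above applies to both. On $D_e$,
property (G2) gives $\zeta_j\nabla\zeta_i-\zeta_i\nabla\zeta_j=\nabla\zeta$.
On $D_e\cap\operatorname{supp}\nabla\zeta$, it follows from \eqref{asym},
\eqref{phi}, \eqref{dxi}, and (G2) that $u-u_0$, its gradient, and their dot
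derivatives are
\[
 O\bigl(e^{-(1-4\eta)\ell_e/2-\kappa\ell}\bigr).
\]
There we also have $|W|+|u|^{p-2}\le Ce^{-\kappa\ell}$. By the choice of
$\eta$,
\begin{equation}\label{bond}
 |\mathbf f_{ij}-\mathbf f^0_{ij}|+|\dot{\mathbf f}_{ij}-\dot{\mathbf f}^0_{ij}|
 \le Ce^{-(1-5\eta)\ell_e-\kappa\ell}\le\tau_ee^{-\kappa\ell/2}.
\end{equation}

For a pair as in (G1), \eqref{crude} bounds
$|\mathbf f_{ij}|+|\dot{\mathbf f}_{ij}|$ by $\tau_ee^{-\kappa\ell/2}$, for
every $e$ on the connecting path. We write $v_i'-v_j'$ as a sum along this
path. Each bond belongs to $O(1)$ such paths, so these pairs contribute
$O(e^{-\kappa\ell/2})[v']_1$. For the remaining pairs, the exponential in
\eqref{crude} is at most $m^{-10}$. There are $m^{4+o(1)}$ of them, and
$|v_i'-v_j'|\le m^2[v']_1$. They contribute $O(m^{-3})[v']_1$. The same
summation gives
\begin{equation}\label{Wsum}
 \sum_{i<j}|d_W\mathbf f_{ij}[W']|\,|v_i'-v_j'|
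 \le Cm^{1/2}\|W'\|_\infty[v']_1.
\end{equation}

Finally, $|\mathbf g_i|\le C\|\nabla W\|_\infty$ and
$|d_\xi\mathbf g_i[v]|\le C\|\nabla W\|_\infty\max_l|v_l|$. By \eqref{poinc},
\begin{equation}\label{gsum}
 \sum_i|\mathbf g_i||v_i'|\le Cm^{-1-3\delta}[v']_1,\qquad
 \sum_i|d_\xi\mathbf g_i[v]||v_i'|\le m^{-2\delta}[v']_1.
\end{equation}

The forces $\mathbf f^0_{ij}$ are those of $F_0$, so \eqref{E1} follows from
$dF_0(\xi^0)=0$. Each bond vector of $\xi$ is within $2\ell^{-4}$ of the
corresponding one of $\xi^0$. Hence
$\dot{\mathbf f}^0_{ij}=H_e\Delta_ev+O(\tau_e\ell^{-4})$, and
\eqref{cov}--\eqref{gsum} give \eqref{E2}. Integrating \eqref{Wsum} along
$tW$, $0\le t\le1$, and adding \eqref{gsum} gives \eqref{E3}.
\end{proof}

\subsection{Equilibrium modulo rigid motions}

\begin{lemma}\label{Lem4.2}
For large $m$ and every admissible $W$, there is an admissible configuration
$\xi(W)$ such that $d_\xi F(\xi(W),W)$ vanishes on $\cT$. It is a $C^1$
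function of any parameters as in Lemma~\ref{Lem2.2}. If $u_W$ is the
corresponding solution of \eqref{proj} and $\Phi(W)=F(\xi(W),W)$, then
\begin{equation}\label{env}
 \partial_t\Phi(W)=\frac12\int u_W^2\,\partial_tW.
\end{equation}
\end{lemma}

\begin{proof}
Give $\cT$ the norm $[\cdot]_\infty$, and give $\cT^*$ the norm dual to
$[\cdot]_1$. By Lemma~\ref{Lem3.3}, $\cH:\cT\to\cT^*$ has an inverse of norm at
most $C\ell^3$. By \eqref{E2}, the map
\[
 \Psi_W(\xi)=\xi-\cH^{-1}\bigl(d_\xi F(\xi,W)|_{\cT}\bigr)
\]
has Lipschitz constant $O(1/\ell)$ on the admissible set.

The map $\Psi_0$ preserves symmetry, and by \eqref{E1} it moves $\xi^0$ by
$O(\ell^{-5})$. It therefore has a fixed point $\xi(0)=\xi^0+v^s$ with $v^s$
symmetric and $[v^s]_\infty<\ell^{-4}$. By \eqref{E3}, $\Psi_W$ moves $\xi(0)$
by $O(\ell^3m^{-1-3\delta})$. It therefore has a unique fixed point $\xi(W)$ in
the open ball of radius $m^{-1-\delta}$ around $\xi(0)$.

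The implicit function theorem gives the regularity. Since
$\partial_t\xi(W)\in\cT$, Lemma~\ref{Lem2.3} gives \eqref{env}.
\end{proof}

\section{Existence and concentration}\label{Sec5}

Fix $a>0$. We first assume that $V\in C^1$, and remove this assumption at the
end of each proof. For $L>0$, $y\in\R^N$, and $Q\in SO(N)$, put
\[
 W(z)=L^{-2}V(y+Qz/L),\qquad
 \widehat u(x)=L^{2/(p-2)}u\bigl(LQ^{-1}(x-y)\bigr).
\]
If $S_W'(u)=0$, then $\widehat u$ solves the equation in \eqref{eq1.1} with
$\lambda=-L^2$. Moreover,
\begin{equation}\label{scal}
 \|\widehat u\|_2^2=L^{-2s_c}\|u\|_2^2,\quad
 J(\widehat u)+\tfrac12L^2\|\widehat u\|_2^2=L^{2-2s_c}S_W(u),\quad
 L\partial_LW=-2W-z\cdot\nabla W.
\end{equation}

Let $L_*$ be the maximum point of
$\Theta(L)=L^{2-2s_c}\Phi(0)-aL^2/2$. By \eqref{ext} and the identity
$(2-2s_c)S_0(w)=\|w\|_2^2$,
\begin{equation}\label{Lstar}
 k\|w\|_2^2L_*^{-2s_c}\to a,\qquad \Theta''(L_*)=-2s_ca,\qquad
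 \Theta(L_*)=\frac{s_ca}{2(1-s_c)}L_*^2.
\end{equation}
Thus $L_*=m^{1/s_c+o(1)}$ and $R/L_*\to0$. By \eqref{delta}, $W$ is admissible
whenever $|L-L_*|\le1$ and $m$ is large. For these $L$, define
\[
 \cL(L,y,Q)=L^{2-2s_c}\Phi(W)-\frac a2L^2.
\]

\begin{lemma}\label{Lem5.1}
The function $\cL$ is $C^1$. At each of its critical points,
$(\widehat{u_W},-L^2)$ solves \eqref{eq1.1}. As $m\to\infty$,
\begin{equation}\label{exp}
 \cL=\Theta(L)+\frac a2V(y)+o(1),\qquad
 \partial_L\cL=\Theta'(L)+O(L_*^{-1}).
\end{equation}
These errors are uniform and depend on $V$ only through
$\|V\|_{W^{1,\infty}}$. Also, locally uniformly in $y$, we have
$\nabla_y\cL\to\frac a2\nabla V$ and $\nabla_Q\cL\to0$.
\end{lemma}

\begin{proof}
The regularity follows from Lemma~\ref{Lem4.2}. Consider a critical point, and
put $\xi=\xi(W)$. Since $F(g\xi,W)=F(\xi,W\circ g)$, criticality in $(y,Q)$
means that $d_\xi F$ vanishes on all displacements $(A\xi_i+b)_i$ with $A$
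skew-symmetric. At the inner nodes, $\xi_i=\xi_i^0+o(R)$. Hence $\Pi$ maps
these displacements onto $\mathcal R$, and together with $\cT$ they span
$(\R^N)^k$. Thus $d_\xi F=0$, and $S_W'(u_W)=0$ by Lemma~\ref{Lem2.3}. Now
\eqref{env}, \eqref{scal}, and \eqref{poh} give
\begin{equation}\label{mass}
 0=\partial_L\cL=L\bigl(L^{-2s_c}\|u_W\|_2^2-a\bigr),
\end{equation}
which is the mass constraint.

By \eqref{phi}, \eqref{ext}, and \eqref{Lstar}, uniformly for $0\le t\le1$,
\begin{equation}\label{conc}
 L^{-2s_c}\int u_{tW}^2\longrightarrow a,\qquad
 L^{-2s_c}\int\frac{|z|}L\,u_{tW}^2\le\frac{CR}L\longrightarrow0.
\end{equation}
By \eqref{env},
\[
 \cL-\Theta(L)=\frac12L^{-2s_c}\int_0^1\!\!\int V(y+Qz/L)\,u_{tW}^2\,dz\,dt.
\]
This proves the first expansion, and also $\Phi(W)-\Phi(0)=O(kL^{-2})$. Since
$|\partial_LW|\le CL^{-3}(1+|z|/L)$, the second expansion follows from
\eqref{env}. The limits of $\nabla_y\cL$ and $\nabla_Q\cL$ follow directly from
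\eqref{env} and \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Put $L_\pm=L_*\pm L_*^{-1/2}$. By \eqref{Lstar} and \eqref{exp}, for large $m$,
\[
 \partial_L\cL>0\ \text{ at }L_-,\qquad
 \partial_L\cL<0\ \text{ at }L_+,\qquad
 \cL=\Theta(L_*)+\frac a2V(y)+o(1)\ \text{ on }[L_-,L_+].
\]
In cases (i) and (ii), let $\Sigma=[L_-,L_+]\times\overline\Omega\times SO(N)$.

In case (ii), the maximum of $\cL$ over $\Sigma$ is attained at an interior
point, where $V(y)=\max_{\overline\Omega}V+o(1)$. In case (iv), $\cL$ is
periodic in $y$, and we maximize with the torus in place of $\overline\Omega$.

In case (i), fix $y_0\in M$. Let $b$ be the maximum of $\cL$ on the segment
$\Gamma=[L_-,L_+]\times\{(y_0,I)\}$, and put $\Sigma'=\Sigma\cap\{\cL\le b\}$.
On this compact set $V(y)\le V(y_0)+o(1)$, so $y\notin\partial\Omega$. Suppose
that $\Sigma'$ contains no critical point. Approximate $-\nabla\cL$ by a smooth
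vector field that strictly decreases $\cL$ on $\Sigma'$ and points strictly
outward on the faces $L=L_\pm$. Every orbit starting on $\Gamma$ stays in
$\Sigma'$ until it reaches one of these faces, which happens in finite time.
By transversality, the face reached is a locally constant function on
$\Gamma$. The two endpoints of $\Gamma$ reach different faces, a
contradiction.

In case (iii), let $M=\{y_0\}$. By Lemma~\ref{Lem5.1},
\[
 \cL(L_*+t,y,Q)-\Theta(L_*)\longrightarrow-s_cat^2+\frac a2V(y)
\]
in $C^1$ near $\{0\}\times\{y_0\}\times SO(N)$. This is an isolated compact
critical set of the limit, and its critical groups are nontrivial by the
K\"unneth formula. Every neighborhood of such a set contains a critical point
of each sufficiently $C^1$-close function \cite{CG}.

In every case we obtain, for large $m$, a critical point $(L_m,y_m,Q_m)$ with
$\dist(y_m,M)\to0$. Lemma~\ref{Lem5.1} gives a solution with
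$\lambda=-L_m^2\to-\infty$ and energy $\Theta(L_*)+O(1)\to\infty$. It changes
sign along the outer ring, and it concentrates at $y_m$ by \eqref{conc}.

If $V$ is only Lipschitz, we apply the argument for (i), (ii), or (iv) to its
mollifications. The threshold for $m$ and the errors are uniform. For fixed
$m$, the parameters stay in a compact set, modulo periods in case (iv), and
$|u|+|\nabla u|\le C\omega$. A subsequence of the solutions therefore converges
uniformly and in $L^2$ to a solution for $V$ with the same properties.
\end{proof}

We turn to positive solutions. From now on all signs are $+1$,
$\eta=\theta/20$, and $W=L^{-2}V(\cdot/L)$. The separation $\ell$ is now a
large fixed number.

\begin{lemma}\label{Lem5.2}
Let $\ell$ and then $L$ be large, and let $\xi$ be $\ell$-separated. The
solution of \eqref{proj} is positive. Let $\xi'$ be obtained by removing
$\xi_1$, and put $r=\min_{j\ne1}|\xi_j-\xi_1|$. Then
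\[
 -Ce^{-r/2}-CL^{-4}\le F(\xi,W)-F(\xi',W)-S_W(w_1)
 \le-ce^{-(1+2\eta)r}+CL^{-4}.
\]
\end{lemma}

\begin{proof}
Choose a fixed $r_0>1$ such that $1+W-|u|^{p-2}\ge1/2$ on $\{d\ge r_0\}$. By
\eqref{phi}, $u\ge c$ on $\{d\le r_0\}$. The maximum principle gives $u>0$.
Then $-\Delta u+(1+\eta)^2u\ge0$ on $\{d>1\}$, and comparison with the
fundamental solution gives $u\ge ce^{-(1+2\eta)d}$.

Let $(u',c')$ be the solution for $\xi'$, put $c_1'=0$, and set
$\psi=u-u'-w_1$. Then $\psi$ solves the problem of Lemma~\ref{Lem2.1} with
multipliers $c_j-c_j'$ and
\begin{gather*}
 q=\int_0^1f'(u-t\psi)\,dt-W,\qquad g=f(u'+w_1)-f(u')-f(w_1)-Ww_1,\\
 b_1=-\int u'Z_1,\qquad b_j=-\int w_1Z_j\quad(j\ne1).
\end{gather*}
We have $|g|\le C(u'w_1)^{(1+\theta)/2}+CL^{-2}w_1$ and
$u'w_1\le Ce^{-(1-3\eta)r}e^{-3\eta|z-\xi_1|}$. Using the weight
$e^{-\eta|z-\xi_1|}$, we obtain
\[
 \|\psi\|_{H^1}+\sum_j|c_j-c_j'|+\max_j|b_j|\le C\rho,\qquad
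 \rho=e^{-(1-3\eta)(1+\theta)r/2}+L^{-2}.
\]
Taylor's formula gives $S_W(u)=S_W(u'+w_1)+S_W'(u)\psi+O(\rho^2)$. Also
\[
 S_W(u'+w_1)=S_W(u')+S_W(w_1)+S_W'(u')w_1-\int G,
\]
where $G=\int_0^{w_1}\bigl(f(u'+t)-f(u')-f(t)\bigr)\,dt$. Since
\[
 S_W'(u)\psi+S_W'(u')w_1=\sum_j(c_j-c_j')\cdot b_j=O(\rho^2),
\]
the quantity in the lemma equals $-\int G+O(\rho^2)$. Now $0\le G\le Cu'w_1$
everywhere, and $G\ge cu'\ge ce^{-(1+2\eta)r}$ on $B_1(\xi_1)$. As
$(1-3\eta)(1+\theta)>1+2\eta$ and $r\ge\ell$ is large, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.3}]
For large $k$, define $L_k$ by $k\|w\|_2^2L_k^{-2s_c}=a$. Since $2s_c<N$,
\begin{equation}\label{room}
 k^{1/N}\log L_k=o(L_k).
\end{equation}
Maximize $L^{2-2s_c}F(\xi,W)-aL^2/2$ over the nonempty compact set
\[
 L_k/2\le L\le2L_k,\qquad \xi_j\in L\overline\Omega,\qquad
 |\xi_i-\xi_j|\ge\ell\quad(i\ne j).
\]
By \eqref{ext}, a maximizer $(L,\xi)$ satisfies $L_k/2<L<2L_k$, provided
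$\ell$ was fixed large enough.

Let $y_0\in M$. By \eqref{room} and a volume count, there is a point within
$o(L)$ of $Ly_0$ whose distance from every $\xi_j$ is at least $8\log L$.
Moving $\xi_1$ to this point cannot increase $F$. We have
\[
 S_W(w_1)=S_0(w)+\tfrac12L^{-2}\|w\|_2^2V(\xi_1/L)+O(L^{-3}).
\]
Applying Lemma~\ref{Lem5.2} to both configurations therefore gives
\[
 \tfrac12L^{-2}\|w\|_2^2\bigl(V(y_0)-V(\xi_1/L)\bigr)+ce^{-(1+2\eta)r}
 \le o(L^{-2}).
\]
The same holds for every index. Hence the minimal distance between the points
tends to infinity, and $\max_j\dist(\xi_j/L,M)\to0$.

The maximizer is thus interior. Lemma~\ref{Lem2.3} and the computation in
\eqref{mass} show that $(\widehat u,-L^2)$, with $y=0$ and $Q=I$, solves
\eqref{eq1.1}. It is positive by Lemma~\ref{Lem5.2}, and it concentrates on $M$
because $u\le C\omega$. Lipschitz potentials are handled by mollification as
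before.
\end{proof}

\end{document}
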